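\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathbf g}
\newcommand{\D}{\mathbf D}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ub}{\underline u}
\newcommand{\ui}{u_\infty}
\newcommand{\chib}{\underline\chi}
\newcommand{\chih}{\hat\chi}
\newcommand{\omb}{\underline\omega}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hb}{\underline{\mathcal H}}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
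\newcommand{\Stwo}{\mathbb S^2}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\pe}{\partial^{\varepsilon}}
\newcommand{\go}{\mathring\gamma}
\newcommand{\no}{\mathring\nabla}
\newcommand{\sv}{{v\mkern-9mu/}}
\newcommand{\ff}{\mathrm f}

\title{A Short Proof of Trapped Surface Formation\\ for the Einstein--Euler System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recent theorem of An and Yu states that a short pulse of shear, or of fast perfect fluid, creates a closed trapped surface in the Einstein--Euler system without symmetry. We give a short proof, at the same regularity and from weaker bounds on the data. After a rescaling, the data are a small perturbation of a nearly flat metric carrying a fluid that solves an ordinary differential equation. One energy estimate for symmetric hyperbolic systems then constructs the whole spacetime, and no curvature component is estimated. The shear and fluid fluxes both obey a pointwise inverse-square law, so a single criterion covers the two focusing mechanisms.
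\end{abstract}

\tableofcontents

\section{Introduction}

We consider a Lorentzian metric $\g$ in $3+1$ dimensions, with connection $\D$, coupled to a perfect fluid:
\begin{equation}\label{EE}
\Ric-\tfrac12(\tr\Ric)\,\g=\mathbf T:=(\varrho+p)\,v\otimes v+p\,\g,\qquad \D_\alpha\mathbf T^{\alpha\beta}=0,\qquad \D_\alpha(nv^\alpha)=0.
\end{equation}
The velocity $v$ is a future unit timelike vector. The energy density $\varrho$, the pressure $p$ and the number density $n$ are functions of the entropy $s$ and of the enthalpy $H=(\varrho+p)/n=\overline He^h$, through a smooth equation of state $p=p(H,s)$. The fluid is nondegenerate: $n$ and $H$ are positive, and the sound speed $c$ lies in $(0,1)$.

A closed spacelike surface is \emph{trapped} if both of its future null expansions are negative. Such surfaces are the hypothesis of Penrose's incompleteness theorem \cite{Pe}. This paper gives a new proof of the theorem of An and Yu \cite{AY} on their formation for \eqref{EE}.

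\subsection{Background and the Einstein--Euler Problem}

In vacuum, formation without symmetry is due to Christodoulou \cite{Ch09}, who introduced short-pulse data. His method was simplified and extended by Klainerman--Rodnianski \cite{KR} and An--Luk \cite{AL}, among others. For spherically symmetric fluids, see Burtscher--LeFloch \cite{BL}.

An and Yu adapt the vacuum method to \eqref{EE}. Their bootstrap couples weighted fluid energies, transport and elliptic estimates for the Ricci coefficients, and energy estimates for renormalized curvature components. Each quantity has its own size and is differentiated in every direction. The fluid flux is then followed by counting particles in a region with a timelike side.

\subsection{Geometric Setting and Main Result}

Let $u,\ub$ be optical functions whose level sets meet in spheres $S_{u,\ub}$. Let $e_4,e_3$ be the outgoing and incoming null normals, and $\chi,\chib$ the second fundamental forms. Fix $\ui<u_T<0$ and $\ell\ge1$, and let $\delta>0$ be small. Data are posed on $\NN=\HH\cup\Hb$, where
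\[
\HH=\{u=\ui,\ 0\le\ub\le\ell\delta\},\qquad \Hb=\{\ub=0,\ \ui\le u\le u_T\}.
\]
Write $v_4=\g(v,e_4)$ and $2\alpha^F=\Ric_{44}=(\varrho+p)v_4^2$. The total focusing density is
\[
\FF=|\chih|^2+2\alpha^F .
\]

\begin{theorem}[An--Yu {\cite[Theorem 1.1]{AY}}]\label{TH:AY}
Consider smooth characteristic data in the fast-injection regime of \cite{AY}, with $N\ge6$ derivatives (see Section \ref{SS:AY}), and let $\delta$ be sufficiently small. Suppose that
\begin{equation}\label{upper}
\int_0^\delta \ui^2\,\FF(\ui,\ub,\theta)\,d\ub<2|\ui|\qquad\text{for all }\theta\in\Stwo .
\end{equation}
Then $\NN\cap\{\ub\le\delta\}$ contains no trapped surface, and the data have a smooth development with the following properties.
\begin{enumerate}
\item If $\int_0^\delta\ui^2|\chih|^2(\ui,\ub,\theta)\,d\ub>5|u_T|$ for all $\theta$, then $S_{u_T,\delta}$ is trapped.
\item If $\int_0^\delta\ui^2\alpha^F(\ui,\ub,\theta)\,d\ub>4|u_T|$ for all $\theta$, then $S_{u_T,\delta_T}$ is trapped, where $\delta_T=(1+2(u_T-\ui))\delta$.
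\end{enumerate}
\end{theorem}

The equation of state and the numbers $\ui,u_T$ are fixed before $\delta$ is chosen; the constants in \cite{AY} also depend on them. In the first case we take $\ell=1$. In the second, $S_{u_T,\delta_T}$ depends on the data up to $\ub=\delta_T$, so we take $\ell=\delta_T/\delta$, as in the bootstrap region of \cite{AY}. If data are given only up to $\ub=\delta$, the proof shows that $S_{u_T,\delta}$ is trapped in the second case too.

\begin{remark}[The class of data]\label{RE:class}
An and Yu ask $h$ to be small along all of $\Hb$. For a fixed equation of state this conflicts with the Euler equations once $\delta$ is small, because the infalling fluid is compressed (Remark \ref{RE:compress}). We therefore work in a larger class, in which the fluid may change by a finite amount along $\Hb$. This is Theorem \ref{TH:Main}, and Appendix \ref{AP:examples} gives data in its class for both mechanisms.

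In the larger class, the absence of initial trapped surfaces needs a gap of order $\delta$ in \eqref{upper}, and $2\delta$ suffices. The conflict just mentioned is used only to dispose of smaller gaps in Theorem \ref{TH:AY}. It plays no part in the construction of the spacetime or of the trapped spheres.
\end{remark}

\subsection{Heuristics and New Ingredients}

The pulse region lasts for a proper time of order $\delta^{1/2}$ in the rest frame of the fluid. We magnify it to unit size. The spheres become very large, the shear has size $\delta^{1/2}$, and the matter enters the Einstein equations with a factor $\delta$. What remains in the limit is a test fluid on a flat background. The proof has three parts.

\smallskip\noindent\textbf{The reference flow.} The limiting fluid depends on $u$ alone. The limiting metric has a null Killing field, and the associated conservation law says that $u^2\alpha^F$ is constant. This replaces the particle count.

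\smallskip\noindent\textbf{One energy estimate.} We extend the Taylor series of the data off $\NN$ without losing derivatives, and use wave gauge relative to the extension. The correction solves a symmetric hyperbolic system with zero Cauchy data and a small source. Its coefficients are regular as $\delta\to0$. Thus only two sizes have to be tracked, one for the metric and one for the fluid.

\smallskip\noindent\textbf{The foliation comes last.} The optical functions are built after the spacetime, from the geodesic equation. Derivatives lost at this stage do not feed back, so no elliptic estimates are needed to recover them.

\subsection{Other Related Results}

The view of a short pulse as a small perturbation comes from the vacuum literature. Reiterer and Trubowitz \cite{RT} combined an anisotropic scaling with a symmetric hyperbolic system. The closest work is Jaffe's proof \cite{Ja} of Christodoulou's theorem. The rescaled frame of Section \ref{SS:rescale} appears there, as does the plan of correcting a formal solution by Rendall's reduction to a Cauchy problem \cite{Re}. Carruth \cite{Ca} uses the same scaling and its flat limit to obtain trapped surfaces from Rendall's local theorem.

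Both \cite{Ja} and \cite{Ca} treat vacuum families that are smooth in $\delta^{1/2}$. What we add is the fluid, and an estimate that uses only six derivatives of a single data set and no expansion in $\delta$. The gauge is DeTurck's \cite{DT}. The extension lemma is a version of Whitney's construction; compare \cite{JW}.

Shiromizu, Izumi and Yoshida \cite{SIY} derive an inverse-square law for the total flux with general matter, assuming that the spacetime exists and obeys suitable bounds. They also note the gap of order $\delta$. For other double-null analyses of \eqref{EE}, see Song \cite{So} and Li--Li--Zhu \cite{LLZ}.

\subsection{Organization of the Paper and Notations}

Section \ref{S:settings} rescales the equations, and Section \ref{S:data} states Theorem \ref{TH:Main}. Sections \ref{S:prelim}--\ref{S:foliation} prove it. Section \ref{S:formation} deduces Theorem \ref{TH:AY}. The appendices concern only the construction of data. No lemma of \cite{AY} is used.

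Constants in $\lesssim$ and $O(\cdot)$ depend only on the equation of state, on $\ui,u_T,\ell$, and on the $M,\mathcal K$ of Theorem \ref{TH:Main}. The unit round metric on $\Stwo$ is $\go$, with connection $\no$. Throughout,
\[
\e=\delta^{1/2},\qquad \mu=\delta^{2/5},\qquad\text{so that}\qquad \e\le\mu,\quad \mu^3/\delta=\delta^{1/5}.
\]

\section{Settings}\label{S:settings}

\subsection{Null Frames and Geometric Equations}

A metric is in \emph{double-null form} if
\begin{equation}\label{dn}
\g=-4\Omega^2du\,d\ub+\gamma_{AB}(d\theta^A-Y^Adu)(d\theta^B-Y^Bdu).
\end{equation}
Then $e_4=\Omega^{-1}\p_{\ub}$ and $e_3=\Omega^{-1}(\p_u+Y)$. Besides $\chi$ and $\chib$, the Ricci coefficients are
\[
\zeta_A=\tfrac12\g(\D_Ae_4,e_3),\quad \eta=\zeta+\nabla\log\Omega,\quad \underline\eta=\eta-2\zeta,\quad \omega=-\tfrac12e_4\log\Omega,\quad \omb=-\tfrac12e_3\log\Omega .
\]
Here $\nabla,\nabla_3,\nabla_4$ are the projections of $\D$ to the spheres. We write $\sv$ for the restriction of $\g(v,\cdot)$ to the spheres. The following standard identities hold for every metric \eqref{dn}; see \cite[Chapter 1]{Ch09}, and \cite[Section II]{SIY} for the Ricci terms:
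\begin{gather}
\p_{\ub}\log\Omega=-2\Omega\omega,\quad \p_{\ub}\gamma=2\Omega\chi,\quad \p_{\ub}Y=-4\Omega^2\gamma^{-1}\zeta,\quad (\p_u+\mathcal L_Y)\gamma=2\Omega\chib,\label{first}\\
\p_{\ub}(\Omega^{-1}\tr\chi)=-\tfrac12(\tr\chi)^2-|\chih|^2-\Ric_{44},\label{Ray}\\
\nabla_3\chih+\tfrac12\tr\chib\,\chih=\nabla\widehat\otimes\eta+\eta\widehat\otimes\eta+2\omb\chih-\tfrac12\tr\chi\,\hat{\chib}+\widehat{\Ric}.\label{shear}
\end{gather}
The last term is the trace-free part of the restriction of $\Ric$ to the spheres.

\subsection{The Rescaled Equations}\label{SS:rescale}

Put
\[
x=u-\ui,\qquad y=\ub/\delta,\qquad G=\delta^{-1}\g,\qquad V=\e v .
\]
With $L=u_T-\ui$, the region to be constructed is the fixed set $Q=[0,L]\times[0,\ell]\times\Stwo$.

We record spacetime tensors by their components in the frame $(\p_x,\p_y,\e\p_{\theta^1},\e\p_{\theta^2})$, and move indices with $G$. The transition matrices between angular charts do not involve $\e$, so these components are sections of fixed vector bundles. Let
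\[
\p=(\p_x,\p_y,\no),\qquad \pe=(\p_x,\p_y,\e\no).
\]
The equations involve $\pe$. \emph{All $H^m$ and $C^m$ norms are taken with $\p$ and the fixed metric $dx^2+dy^2+\go$.}

With $\vartheta^A=d\theta^A/\e$, the metric \eqref{dn} becomes
\[
G=-4\Omega^2dx\,dy+\gamma_{AB}(\vartheta^A-\e^{-1}Y^Adx)(\vartheta^B-\e^{-1}Y^Bdx).
\]
Its components are smooth functions of $u$, $\theta$ and
\begin{equation}\label{X}
X=(\log\Omega,\ \e^{-1}Y,\ u^{-2}\gamma-\go).
\end{equation}

In our frame, $\pe$ is the product connection, and its curvature is $\e^2$ times a fixed tensor. For any metric $G$, the Christoffel tensor relative to this connection has the form $\Gamma(G)=G^{-1}*\pe G$. Hence $\Ric(G)$ is a smooth function of $G,\p G,\p^2G$ and $\e\in[0,1]$. No negative power of $\e$ occurs. The Einstein equations read
\begin{equation}\label{Ein}
\EE:=\Ric(G)-\delta\big(T-\tfrac12(\tr_GT)\,G\big)=0,\qquad T=(\varrho+p)V\otimes V+pG,
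\end{equation}
and the fluid equations keep their form.

\subsection{First-order Euler Equations}

We use the fluid equations in the usual form
\begin{equation}\label{Euler}
\frac{V(p)}{(\varrho+p)c^2}+\D_\alpha V^\alpha=0,\qquad (\varrho+p)\D_VV+\operatorname{grad}p+V(p)V=0,\qquad V(s)=0,
\end{equation}
which implies both conservation laws in \eqref{EE}. Our unknown is
\[
w=(h,s,V_y,V_A),\qquad V_y<0 .
\]
In double-null form $V_y=\e\Omega v_4$ and $V_A=\sv_A$, and the equation $G(V,V)=-1$ determines $V_x$. By the implicit function theorem it also does so for nearby metrics.

\begin{lemma}[Symmetric form of the Euler equations]\label{LE:sym}
The system \eqref{Euler} is equivalent to
\begin{equation}\label{P}
\PP(G,w):=A^\alpha(G,w)\,\pe_\alpha w+F(G,w)\,\pe G=0,
\end{equation}
where $A^\alpha$ and $F$ are smooth and the $A^\alpha$ are symmetric. The matrix $A^\alpha\nu_\alpha$ is positive definite for every causal covector $\nu$ with $\nu(V)>0$.
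\end{lemma}

\begin{proof}[Proof of Lemma \ref{LE:sym}]
This is the classical energy current \cite[Chapter 1]{Ch07}. At fixed $G$, variations of $w$ correspond bijectively to variations $(\dot p,\dot V,\dot s)$ with $\dot V\perp V$. Pair these with the three equations \eqref{Euler}. Nothing is lost, since the second equation is orthogonal to $V$. The resulting symbol is symmetric, with quadratic form
\[
\nu(V)\Big(\frac{\dot p^2}{(\varrho+p)c^2}+(\varrho+p)|\dot V|^2+\dot s^2\Big)+2\dot p\,\nu(\dot V).
\]
For causal $\nu$ we have $|\nu(\dot V)|\le\nu(V)|\dot V|$. The form is therefore positive, because $c<1$.
\end{proof}

\subsection{The Reference Solutions}

Setting $X=0$ gives the warped product
\begin{equation}\label{G0}
G_0=-4\,dx\,dy+u^2\go_{AB}\vartheta^A\vartheta^B,\qquad \Ric(G_0)=\e^2\,\go_{AB}\vartheta^A\vartheta^B .
\end{equation}
The formula for $\Ric(G_0)$ holds because the warping function is affine and has null gradient.

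The covector $du$ is null, so $A^x$ is invertible by Lemma \ref{LE:sym}. For $w=w(u)$, the equation $\PP(G_0,w)=0$ is thus an ordinary differential equation $w'=\Phi(u,w)$. It does not involve $\e$, and by rotational symmetry it preserves the condition $V_A=0$. A solution $w_0(u)$ with $V_A=0$ is called a \emph{reference flow}.

\begin{lemma}[Inverse-square law]\label{LE:ref}
For a reference flow, $u^2(\varrho+p)V_y^2$ is constant.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LE:ref}]
The field $\p_y$ is Killing for $G_0$, so $T^\alpha{}_y$ is divergence free. This says $\p_u(u^2T^x{}_y)=0$. Finally, $T^x{}_y=-\frac12T_{yy}=-\frac12(\varrho+p)V_y^2$.
\end{proof}

\section{Initial Data and Main Theorem}\label{S:data}

\subsection{Characteristic Data and Norms}

The hypotheses of \cite{AY} bound derivatives in all directions on $\NN$, the transversal ones being computed from the equations. It is convenient to regard these derivatives as part of the data.

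\begin{definition}[Characteristic data]\label{DE:data}
A \emph{data set} is a smooth $(\g,h,s,v)$, defined near $\NN$ in $Q$, that satisfies \eqref{Ein} and \eqref{P} to infinite order on $\NN$. The metric has the form \eqref{dn}, with $\Omega=1$ on $\NN$ and $Y=0$ on $\Hb$. A \emph{development} is a smooth solution on $Q$, of the form \eqref{dn}, with the same Taylor series on $\NN$.
\end{definition}

Appendix \ref{AP:formal} recalls how the free data and corner compatibility conditions of \cite{AY} produce such a data set.

For a tensor $\phi$ tangent to the spheres, set
\[
\|\phi\|_m=\sup_{S_{u,\ub}\subset\NN}\Big(\sum_{i+j+k\le m}\|(\delta\nabla_4)^i\nabla_3^j\nabla^k\phi\|_{L^2(S_{u,\ub})}+\sum_{i+j+k\le m/2}\|(\delta\nabla_4)^i\nabla_3^j\nabla^k\phi\|_{L^\infty(S_{u,\ub})}\Big).
\]
Let $\|\phi\|'_m$ be the same expression with both sums restricted to $i+k\ge1$. We omit the weights in $|u|$ used in \cite{AY}, since $|u_T|\le|u|\le|\ui|$.

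\subsection{Initial Data Assumptions of An and Yu}\label{SS:AY}

The parameters of the fast-injection regime satisfy $a\simeq b\simeq\delta^{-1}$, $1<\mathring\Lambda<a^{1/200}$ and $0<\mathring\Delta<a^{-1/5}$. The assumptions in \cite[Section 3]{AY}, for $N\ge6$, include
\begin{gather}
\|(\chi,\omega)\|_6\lesssim\mathring\Lambda a^{1/2},\qquad \|(\chib+|u|^{-1}\gamma,\ \eta,\ \underline\eta)\|_6\lesssim\mathring\Lambda\delta a^{1/2},\label{AY1}\\
\|(h,\ s,\ b^{-1/2}v_4+1,\ \sv)\|_5\lesssim\mathring\Delta,\label{AY2}\\
\tr\chi=-\tr\chib=\frac2{|\ui|}\ \text{ on }S_{\ui,0},\qquad \Big|\tr\chi-\frac2{|u|}\Big|\le\frac1{|u|}+\mathring\Lambda\delta a^{1/2}\ \text{ on }\Hb.\label{AY3}
\end{gather}
On $S_{\ui,0}$, their bound on the renormalized curvature $\check\rho=-K-\frac14\tr\chi\tr\chib$ is a bound on the Gauss curvature $K$:
\begin{equation}\label{AY4}
\|K-\ui^{-2}\|_{L^\infty}+\sum_{1\le k\le4}\|\nabla^kK\|_{L^2}\lesssim\mathring\Lambda\delta a^{1/2}.
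\end{equation}
We use none of their other bounds.

\subsection{Main Theorem}

Let
\[
\psi=(\delta\chi,\ \delta\omega,\ \e\zeta,\ \chib+|u|^{-1}\gamma),\qquad \tilde w=(h,\ s,\ \e v_4,\ \sv).
\]

\begin{theorem}[Existence and transport of the flux]\label{TH:Main}
Fix $M>0$ and a compact set $\mathcal K$ of triples $(h,s,V_y)$ with $(h,s)$ nondegenerate and $V_y<0$. There are $C,\Delta_0>0$ with the following property. Let $\delta^{1/5}\le\Delta\le\Delta_0$, and suppose that a data set satisfies
\begin{gather}
\|\psi\|_6+\|\ui^{-2}\gamma-\go\|_{H^6(S_{\ui,0})}\le\mu,\label{H1}\\
(h,s,\e v_4)\in\mathcal K\ \text{ on }\NN,\qquad \|\tilde w\|_5\le M,\qquad \|\tilde w\|'_5+\sup_\NN|\sv|\le\Delta.\label{H2}
\end{gather}
Then it has a development on $\ui\le u\le u_T$, $0\le\ub\le\ell\delta$. Throughout this region $\tr\chib<0$ and
\begin{equation}\label{flux}
\big|u^2\FF(u,\ub,\theta)-\ui^2\FF(\ui,\ub,\theta)\big|\le C\Delta\,\delta^{-1}.
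\end{equation}
\end{theorem}

In Sections \ref{S:prelim}--\ref{S:foliation} we assume \eqref{H1} and \eqref{H2}, and take $\Delta_0$ as small as needed. Note that $\mu\le\Delta$.

\section{The Preliminary Estimates}\label{S:prelim}

\subsection{Estimates for the Metric and the Fluid on the Initial Hypersurfaces}

\begin{lemma}[Metric components]\label{LE:metric}
On every sphere of $\NN$ we have $\p^mX=O(\mu)$, in $L^\infty$ for $m\le3$ and in $L^2$ for $m\le6$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LE:metric}]
Let $\ff$ denote smooth functions of $(\e,u,\theta,X)$. By \eqref{first},
\begin{equation}\label{dX}
\p_yX=\ff\,\psi\quad\text{near }\NN,\qquad \p_xX=\ff\,\psi\quad\text{on }\Hb .
\end{equation}
Integration from the corner gives the case $m=0$. On covariant tensors of rank $r$,
\begin{equation}\label{ops}
\delta\nabla_4=\Omega^{-1}\p_y+\ff\,\p X,\qquad \nabla_3=\Omega^{-1}\Big(\p_x+Y\cdot\no+\frac r{|u|}\Big)+\ff\,\p X,\qquad \nabla=\no+\ff\,\p X .
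\end{equation}

We prove the claim for $X$ and $\psi$ together, by induction on $m$. Let $|\cdot|_m$ be the $L^\infty$ norm on a sphere if $m\le3$, and the $L^2$ norm otherwise. By \eqref{ops}, the derivatives of order $m$ in $\|\psi\|_6$ are an invertible linear combination of the $\p^m\psi$, plus terms
\[
\ff\,\p^{m_1}X\cdots\p^{m_l}X\,\p^{m_0}\psi,\qquad m_0<m,\quad m_0+\dots+m_l\le m .
\]
At most one factor has order above three. The induction hypothesis therefore gives
\[
|\p^m\psi|_m+|\p^m(\ff\psi)|_m\lesssim\mu+\mu\,|\p^mX|_m .
\]
On $\Hb$, a derivative $\p^mX$ that contains $\p_x$ or $\p_y$ equals $\p^{m-1}(\ff\psi)$, so it is $O(\mu)$. The remaining derivative $\no^mX$ is $O(\mu)$ at the corner, because $H^6(\Stwo)\subset C^3$. Differentiate \eqref{dX} and apply Gr\"onwall's inequality, first to $\no^mX$ along $\Hb$ and then to $\p^mX$ along $\HH$. This closes the induction.
\end{proof}

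\begin{lemma}[Fluid variables]\label{LE:fluid}
There are a constant $\sigma>0$ and a reference flow $w_0$ on $[\ui-2\sigma,u_T+2\sigma]$ such that $\p^m(w-w_0)=O(\Delta)$ in $L^2$ on every sphere of $\NN$, for $m\le5$. The values of $w_0$ lie in a fixed compact set of nondegenerate states with $V_y<0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LE:fluid}]
Measure derivatives of order at most two in $L^\infty$, and those of order three to five in $L^2$. A product of total order at most five has at most one factor of the second kind. So \eqref{ops}, Lemma \ref{LE:metric} and induction give $\p^m\tilde w=O(1)$.

It follows that setting $X=0$ in \eqref{ops}, and replacing $\tilde w$ by $w$, changes these derivatives by $O(\mu)$. By \eqref{H2}, every derivative of $w$ of order at most five that contains $\p_y$ or $\no$ is $O(\Delta)$.

Solve \eqref{P} for $\p_xw$. To infinite order on $\NN$,
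\begin{equation}\label{ode}
\p_xw=\Phi(u,w)+\ff\cdot(X,\ \p X,\ \p_yw,\ \no w),
\end{equation}
where $\ff$ now depends on $w$ as well. The last term is $O(\Delta)$ pointwise, and its first four derivatives are $O(\Delta)$ in $L^2$.

Let $w_0(\ui)$ be the value of $(h,s,V_y,0)$ at one point of the corner. Then $w-w_0=O(\Delta)$ on $\HH$. Along $\Hb$, Gr\"onwall's inequality gives $w-w_0=O(\Delta)$ for as long as $w_0$ stays in a fixed compact neighbourhood of $\mathcal K$. Hence it stays there up to $u_T$, and extends a fixed distance beyond both endpoints. Differentiating \eqref{ode} and $w_0'=\Phi(u,w_0)$ bounds $\p_x^m(w-w_0)$ for $m=1,\dots,5$ in turn.
\end{proof}

\begin{remark}[Compression]\label{RE:compress}
Particle conservation says that $u^2nV_y$ is constant for a reference flow. By Lemma \ref{LE:ref}, so is $u^2n/H$. Since $s$ is constant and $d\log n=c^{-2}dh$, we obtain
\[
\frac{dh_0}{du}=\frac{2c^2}{(1-c^2)|u|}.
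\]
By Lemma \ref{LE:fluid}, $h$ grows along $\Hb$ by an amount bounded below independently of $\delta$. This is allowed by \eqref{H2}, but not by \eqref{AY2} when $\delta$ is small.
\end{remark}

\subsection{An Extension Lemma}

We use Stein's theorem \cite[Chapter VI, Theorem 5]{St}: a bounded Lipschitz domain $U\subset\mathbb R^n$ has one linear extension operator that is bounded from $H^m(U)$ to $H^m(\mathbb R^n)$ for every $m$. Acting in the Euclidean variables, it also applies to $U\times\Stwo$.

\begin{lemma}[Extension of Taylor series]\label{LE:ext}
Let $m\ge1$, and let $f$ be a smooth tensor field near $\NN$ in $Q$. There is a smooth $\bar f$ on $\mathbb R^2\times\Stwo$, with the same Taylor series as $f$ on $\NN$, such that
\[
\|\bar f\|_{H^m}\lesssim\sum_{j\le m}\|\p^jf\|_{L^2(\NN)} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LE:ext}]
Cut $f$ off away from $\NN$. Extend it across $x=L$, and then across $y=\ell$, by the one-dimensional Stein operator, and use a partition of unity. This reduces the problem to a compactly supported scalar $f$ on the wedge $\{x,y\ge0\}\times\mathbb R^2$, with $\NN$ replaced by the whole boundary of the wedge.

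For a point $P$ of the wedge, put $\xi=(y-x,\theta)\in\mathbb R^3$ and $d=xy/(x+y)$. Then $d$ is comparable to the distance from the boundary, and $|\p^id|\lesssim d^{1-i}$. The boundary is a Lipschitz graph over $\xi$. At its point over $\xi'$, let $\mathcal T_{\xi'}$ be the Taylor polynomial of $f$ of degree $m-1$, and let $\phi(\xi')=\sum_{j\le m}|\p^jf|$. With a mollifier $\kappa$ supported in the unit ball, define
\[
f^\sharp(P)=\int\mathcal T_{\xi'}(P)\,d^{-3}\kappa\Big(\frac{\xi-\xi'}d\Big)\,d\xi' .
\]

When a Taylor polynomial is differentiated in its base point, all terms cancel except those of top order. Hence, for $|\xi'-\xi|\le d$ and $j<m$,
\[
|\nabla_{\xi'}\p^j\mathcal T_{\xi'}(P)|\lesssim d^{m-1-j}\phi(\xi').
\]
Consider a term in a derivative of $f^\sharp$ with $i$ derivatives on the kernel and $j$ on the polynomial, where $i+j\le m$. If $i\ge1$, the differentiated kernel has size $d^{-3-i}$ and integral zero. Poincar\'e's inequality then bounds the term by $Cd^{m-i-j}$ times the mean of $\phi$ over $B(\xi,d)$. If $i=0$, the term is bounded directly by $C$ times that mean. The Hardy--Littlewood maximal theorem gives $\|f^\sharp\|_{H^m}\lesssim\|\phi\|_{L^2}$ on bounded parts of the wedge.

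By Taylor's theorem, $|\p^j(f-f^\sharp)|\le C_f\,d^{m-j}$ for $j\le m$. Let $\varphi$ be a cutoff equal to $1$ near $0$, and set
\[
\bar f=f^\sharp+\varphi(d/\tau)(f-f^\sharp).
\]
This equals $f$ near the boundary. The added term has $H^m$ norm at most $C_f'\tau^{1/2}$, which is as small as we wish. Cut off in $\theta$, sum over the partition of unity, restrict to $Q$, and apply Stein's operator.
\end{proof}

\section{Energy Estimates}\label{S:energy}

\subsection{Reduction to a Cauchy Problem}

Let $t=x+y$ and $z=y-x$. We may assume $4\sigma<\min(1,|u_T|)$. Define
\begin{align*}
R&=\{-\sigma\le x\le L+\sigma,\ -\sigma\le y\le\ell+\sigma\},\\
D^+&=\{0\le x\le L+\min(y,\sigma),\ 0\le y\le\ell+\min(x,\sigma)\},\\
D^-&=\{t\ge-1,\ x\le L,\ y\le0\}\cup\{t\ge-1,\ x\le0,\ y\le\ell\},
\end{align*}
each with a factor $\Stwo$; see Figure \ref{FIG}. Then $D^+\cap D^-=\NN$, and $D^+\cup D^-$ is a polygon times $\Stwo$. We make $z$ periodic with a large fixed period. All these sets then lie in the slab $\MM=\{-1\le t\le L+\ell+1\}$, whose slices $\Sigma_t$ are copies of $\mathbb S^1\times\Stwo$.

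\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(-0.55cm,0.55cm)},y={(0.55cm,0.55cm)},font=\small]
\filldraw[fill=black!12] (0,0)--(2,0)--(2.4,0.4)--(2.4,1.9)--(0.4,1.9)--(0,1.5)--cycle;
\draw (2,0)--(2,-3)--(-2.5,1.5)--(0,1.5);
\draw[dashed] (2,0)--(2,1.5)--(0,1.5);
\draw[very thick] (2,0)--(0,0)--(0,1.5);
\node at (1,0.75) {$D^+$};
\node at (1.1,-1.4) {$D^-$};
\node at (1,-0.35) {$\Hb$};
\node at (-0.35,0.75) {$\HH$};
\end{tikzpicture}
\caption{The shaded region $D^+$ extends beyond $Q$ (dashed), leaving room for the true null hypersurfaces.}
\label{FIG}
\end{figure}

Extend $G_0$ and $w_0$ to $\MM$ by replacing $u$ in their components with a fixed smooth function that equals $u$ on $R$ and takes values in $[\ui-2\sigma,u_T+2\sigma]$. Apply Lemma \ref{LE:ext} to $X$ with $m=6$ and to $w-w_0$ with $m=5$, and cut off in $z$. By Lemmas \ref{LE:metric} and \ref{LE:fluid}, we obtain $(\bar G,\bar w)$ on $\MM$, with the Taylor series of the data on $\NN$, such that
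\begin{equation}\label{bar}
\|\bar G-G_0\|_{H^6(\MM)}\lesssim\mu,\qquad \|\bar w-w_0\|_{H^5(\MM)}\lesssim\Delta .
\end{equation}
Since we extended $X$, the metric $\bar G$ is in double-null form everywhere.

In four dimensions, $H^4$ is an algebra and is preserved by smooth functions. So \eqref{bar}, \eqref{G0} and $\PP(G_0,w_0)=0$ show that $\EE(\bar G,\bar w)=O(\mu)$ and $\PP(\bar G,\bar w)=O(\Delta)$ in $H^4(D^+)$. Both errors vanish to infinite order on $\NN$, so they remain smooth when continued by zero to $D^-$. Extend them from $D^+\cup D^-$ by Stein's operator, and cut off. This gives smooth $f_1,f_2$ on $\MM$ with
\begin{equation}\label{f}
\begin{gathered}
(f_1,f_2)=(\EE,\PP)(\bar G,\bar w)\ \text{ on }D^+,\qquad (f_1,f_2)=0\ \text{ on }D^-\cup\{t\le-\tfrac12\},\\
\|f_1\|_{H^4(\MM)}\lesssim\mu,\qquad \|f_2\|_{H^4(\MM)}\lesssim\Delta .
\end{gathered}
\end{equation}

Let $Z^\lambda=G^{\alpha\beta}\big(\Gamma(G)-\Gamma(\bar G)\big)^\lambda_{\alpha\beta}$. We solve the system
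\begin{equation}\label{red}
\EE(G,w)-\D_{(\alpha}Z_{\beta)}=\EE(\bar G,\bar w)-f_1,\qquad \PP(G,w)=\PP(\bar G,\bar w)-f_2,
\end{equation}
with $(G,w)=(\bar G,\bar w)$ for $t\le-\frac12$. Its right-hand sides vanish on $D^+$.

\subsection{Solution of the Reduced System}

\begin{proposition}[Existence in wave gauge]\label{PR:exist}
The system \eqref{red} has a smooth solution on $\MM$. It equals $(\bar G,\bar w)$ on $D^-$, and
\begin{equation}\label{close}
\|G-G_0\|_{C^2}+\|\pe(G-G_0)\|_{C^2}\lesssim\mu,\qquad \|w-w_0\|_{C^0}\lesssim\Delta .
\end{equation}
\end{proposition}

We use the classical local theory \cite[Chapter 16, \S\S1--2]{Ta}. A quasilinear symmetric hyperbolic system with smooth coefficients and data on a compact manifold has a unique smooth local solution. The solution continues as long as it is bounded in $C^1$ and stays in a compact subset of the region of hyperbolicity.

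Let $\mathbb E[W](t)=\sum_{m\le4}\|\p^mW\|_{L^2(\Sigma_t)}$, with time derivatives included. Since $H^2(\Sigma_t)\subset L^\infty$, this controls two spacetime derivatives of $W$ pointwise.

\begin{lemma}[Linear energy estimate]\label{LE:energy}
Let $t_*\ge-\frac12$. Suppose that $W$ is smooth on $\MM\cap\{t\le t_*\}$, vanishes near $t=-1$, and solves $\mathcal A^\alpha\p_\alpha W=\mathcal BW+f$. Suppose that the $\mathcal A^\alpha$ are symmetric, that $\mathcal A^t\ge1/C_0$, and that $\|\mathcal A\|_{H^4}+\|\mathcal B\|_{H^4}\le C_0$ on this slab. Then $\sup_t\mathbb E[W]\le C(C_0)\|f\|_{H^4}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LE:energy}]
Apply $\p^m$ with $m\le4$. The lower-order terms are products $\p^i(\mathcal A,\mathcal B)\,\p^jW$ with $i,j\le4$ and $i+j\le5$. One factor has at most two derivatives and can be put in $L^\infty(\Sigma_t)$. Integration by parts gives
\[
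\mathbb E[W](t)\le C(C_0)\int_{-1}^t\Big(\mathbb E[(\mathcal A,\mathcal B)]\,\mathbb E[W]+\mathbb E[f]\Big)\,dt' .
\]
The time integral of $\mathbb E[(\mathcal A,\mathcal B)]$ is $O(C_0)$, so Gr\"onwall's inequality applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PR:exist}]
Put $k=G-\bar G$, $q=w-\bar w$ and $W=(k,\pe k,q)$. The term $\D_{(\alpha}Z_{\beta)}$ removes all second derivatives of $k$ from $\Ric(G)$, except for $-\frac12G^{\alpha\beta}\pe_\alpha\pe_\beta k$. Thus \eqref{red} reads
\begin{align}
G^{\alpha\beta}\pe_\alpha\pe_\beta k&=B_1\cdot(k,\pe k)+\delta B_2\cdot q+2f_1,\label{k}\\
A^\alpha(G,w)\,\pe_\alpha q&=B_3\cdot W-f_2.\label{q}
\end{align}
The coefficients are smooth functions of $\e\in[0,1]$, of $W$, and of $(\bar G,\p\bar G,\p^2\bar G,\bar w,\p\bar w)$. By \eqref{bar}, the last collection is bounded in $H^4(\MM)$.

Write $k_\alpha=\pe_\alpha k$, and let $i,j$ run over $z$ and the angular directions. The left side of \eqref{k}, with its sign reversed, is
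\[
-G^{tt}\p_tk_t-2G^{ti}\pe_ik_t-G^{ij}\pe_ik_j .
\]
Add the equations $G^{ij}(\p_tk_j-\pe_jk_t)=0$ and $\p_tk=k_t$, which propagate $k_j=\pe_jk$. Near $G_0$ we have $G^{tt}<0$ and $(G^{ij})>0$. With Lemma \ref{LE:sym}, this gives a symmetric hyperbolic system for small $W$, uniformly in $\e$.

Assume $\mathbb E[W]\le\Delta^{1/2}$ up to time $t_*$. Then $W$ is small pointwise, and the coefficients are bounded in $H^4$. Lemma \ref{LE:energy} and \eqref{f} give $\mathbb E[W]\lesssim\Delta$, which improves the assumption. The solution therefore exists on all of $\MM$.

Now apply Lemma \ref{LE:energy} to \eqref{k} alone, with source $\delta B_2q+2f_1$. It gives $\mathbb E[(k,\pe k)]\lesssim\delta+\mu\lesssim\mu$. Together with \eqref{bar} and $H^6(\MM)\subset C^3$, this proves \eqref{close}.

Finally, $f_1=f_2=0$ on $D^-$. Evaluate the principal coefficients at $W=0$, and move the difference, which is $O(|W|)$, to the right side. The future boundaries of the two triangles forming $D^-$ are null for $\bar G$. The fluxes through them are therefore nonnegative, by the usual wave energy inequality and Lemma \ref{LE:sym}. The $L^2$ estimate on each triangle gives $W=0$.
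\end{proof}

\section{The Double-Null Foliation and its Ricci Coefficients}\label{S:foliation}

\subsection{Construction of the Optical Functions}

\begin{proposition}[Return to double-null coordinates]\label{PR:dn}
There are a region $Q'\subset D^+$ and smooth coordinates $(x',y',\theta')\colon Q'\to Q$ in which $(G,w)$ is a development of the data. These coordinates differ from $(x,y,\theta)$ by $O(\mu)$ in $C^1$, and
\begin{equation}\label{opt}
\|\pe(x'-x)\|_{C^2}+\|\pe(y'-y)\|_{C^2}\lesssim\mu .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PR:dn}]
We solve $G^{-1}(dx',dx')=0$, with $x'=x$ on $\{y=0\}$, by characteristics. In our frame, the geodesic equations for the position and the velocity $\pi$ are
\[
(\dot x,\dot y,\dot\theta^A)=(\pi^x,\pi^y,\e\pi^A),\qquad \dot\pi=-\Gamma(G)(\pi,\pi),
\]
where $\dot\pi$ is taken with the product connection. Only $G$ and $\pe G$ appear. By \eqref{close}, this vector field differs by $O(\mu)$ in $C^2$ from the one for $G_0$, which is smooth uniformly in $\e$.

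On $\{y=0\}$, start with the null vector dual to $-2(dx+\lambda\,dy)$. Here $\lambda$ is the small root of the null condition, and it is $O(\mu)$ in $C^2$. For $G_0$, the geodesics are $\tau\mapsto(x,\tau,\theta)$, with $\pi=\p_y$. By the standard dependence of a flow on its vector field, the map sending $(x,\tau,\theta)$ to the position is within $O(\mu)$ of the identity in $C^2$, and $\pi$ is within $O(\mu)$ of $\p_y$ in $C^2$.

So the geodesics foliate the box $R'$ obtained from $R$ by halving $\sigma$. Let $(x',\theta')$ be the starting point of the geodesic through a given point. Then $x'$ is optical and $-2\operatorname{grad}x'=\pi$, which proves \eqref{opt} for $x'$. Construct $y'$ in the same way from $\{x=0\}$.

The map $(x',y',\theta')$ is $O(\mu)$-close to the identity in $C^1(R')$. It is therefore a diffeomorphism onto a set containing $Q$, and by construction it puts $G$ in double-null form. Let $Q'$ be the preimage of $Q$. On $D^-\cap R'$ the map is the identity, because there $G=\bar G$ is already in double-null form. Hence the solution has the prescribed Taylor series on $\NN$ in the new coordinates.

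On $Q'$ we have $x=x'$ and $y=y'$ on both faces $x'=0$ and $y'=0$. The $C^1$ bound thus gives
\[
|x-x'|+|y-y'|\lesssim\mu\min(x',y').
\]
This shows that $Q'\subset D^+$. On $Q'$, the system \eqref{red} therefore says that the Euler equations hold and that $\EE=\D_{(\alpha}Z_{\beta)}$. The contracted Bianchi identity yields
\[
\Box_GZ_\beta+\Ric_\beta{}^\alpha Z_\alpha=0 .
\]
The field $Z$ vanishes to infinite order on the past boundary $\NN$ of $Q'$, and the future boundary is null. The energy inequality gives $Z=0$ on $Q'$, so $\EE=0$.
\end{proof}

\subsection{Proof of Theorem \ref{TH:Main}}

It remains to prove $\tr\chib<0$ and \eqref{flux}. In this subsection, the Ricci coefficients are those of $G$ in the frame $E_4=\delta e_4$, $E_3=e_3$, $E_A=\e e_A$ of the new foliation. The norm of the shear is thus $\delta$ times its value for $\g$, and $\tr\chib$ is unchanged. Write $u'=\ui+x'$.

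By \eqref{close} and \eqref{opt}, the quantities $\Omega$, $E_3$, $E_4$, $\Gamma(G)$ and the projection to the spheres differ from their values for $G_0$ by $O(\mu)$ in $C^2$. For $G_0$, the only nonzero Ricci coefficient is $\tr\chib=-2/|u|$. Regarding the Ricci coefficients as spacetime tensors, we get
\begin{equation}\label{Rc}
\chi,\quad \hat{\chib},\quad \eta,\quad \omb,\quad \tr\chib+\frac2{|u'|}\ =\ O(\mu)\qquad\text{in }C^1(Q').
\end{equation}
In particular $\tr\chib<0$.

\medskip\noindent\textbf{The shear.} We claim that $\nabla\eta=O(\mu^2)$. Indeed,
\[
\nabla_A\eta_B=E_A^\alpha E_B^\beta\,\pe_\alpha\eta_\beta-\eta\big(\Gamma(E_A,E_B)\big).
\]
In the first term, $E_A^x$ and $E_A^y$ are $O(\mu)$, and the angular part of $\pe$ carries the factor $\e\le\mu$. For the second, note that the angular Christoffel symbols of $G_0$ point along $\p_y$. So $\Gamma(E_A,E_B)$ is a bounded multiple of $E_4$ plus $O(\mu)$, while $\eta(E_4)=0$. The claim follows from \eqref{Rc}.

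By \eqref{Ein}, $\Ric=O(\delta)=O(\mu^2)$. Thus the whole right side of \eqref{shear} is $O(\mu^2)$. Contract \eqref{shear} with $\chih$, and use $E_3u'=\Omega^{-1}=1+O(\mu)$, to obtain
\[
E_3\big(u'^2|\chih|^2\big)=O(\mu^3).
\]
We may replace $E_3$ by $\p_{x'}$, since they differ by $O(\mu)$ and $|\chih|^2=O(\mu^2)$ in $C^1$. Integrate in $x'$ and divide by $\delta^2$. For the metric $\g$, the quantity $u'^2|\chih|^2$ changes by $O(\mu^3\delta^{-2})=O(\delta^{1/5}\delta^{-1})$.

\medskip\noindent\textbf{The fluid.} We have $2\delta\alpha^F=(\varrho+p)\,G(V,E_4)^2$. By \eqref{close} and \eqref{opt}, this differs by $O(\Delta)$ from the value of $(\varrho+p)V_y^2$ for $w_0(u')$. By Lemma \ref{LE:ref}, $2\delta u'^2\alpha^F$ is constant on $Q'$ up to $O(\Delta)$.

Adding the two contributions gives \eqref{flux}.\qed

\section{The Formation of Trapped Surfaces}\label{S:formation}

We now prove Theorem \ref{TH:AY}. All Ricci coefficients again refer to $\g$, and $(u,\ub,\theta)$ are the double-null coordinates of the development.

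\subsection{Verification of the Hypotheses}

Let $\mu_0=\mathring\Lambda\delta a^{1/2}$. Then $\mu_0\lesssim\delta^{1/2-1/200}=o(\mu)$, and \eqref{AY1} gives $\|\psi\|_6\lesssim\mu_0$.

For the corner we use effective uniformization \cite[Section 3]{KS}. It states that a sphere of area radius $r$, on which $\|r^2K-1\|_{L^\infty}$ is sufficiently small, is isometric to $(\Stwo,r^2e^{2\phi}\go)$ with $\|\phi\|_{L^\infty}\lesssim\|r^2K-1\|_{L^\infty}$. By \eqref{AY4} and the Gauss--Bonnet formula, $r=|\ui|+O(\mu_0)$. So we can choose the angular coordinates to make $\gamma=\ui^2e^{2\phi}\go$ on $S_{\ui,0}$, with $\phi=O(\mu_0)$. Elliptic regularity for $\no^A\no_A\phi=1-\ui^2Ke^{2\phi}$, with \eqref{AY4}, gives $\|\phi\|_{H^6}\lesssim\mu_0$. Thus \eqref{H1} holds.

Since $\e b^{1/2}\simeq1$, the bound \eqref{AY2} gives \eqref{H2} with $\Delta\simeq\delta^{1/5}$. Theorem \ref{TH:Main} applies. The computations below use only that theorem and \eqref{AY3}, so they hold in the larger class of data as well.

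\subsection{The Two Focusing Mechanisms}

Let $I(\theta)=\int_0^\delta\ui^2\FF(\ui,\ub,\theta)\,d\ub$. Integrate \eqref{Ray} along $u=u_T$, using $\FF\ge0$ and \eqref{flux}. For $\delta\le\ub\le\ell\delta$,
\begin{equation}\label{crit}
u_T^2\,(\Omega^{-1}\tr\chi)(u_T,\ub,\theta)\le u_T^2\tr\chi(u_T,0,\theta)-I(\theta)+C\Delta .
\end{equation}
By \eqref{AY3}, the first term on the right is at most $3|u_T|+O(\mu_0)$. In the shear case $I>5|u_T|$, and in the fluid case $I>8|u_T|$. In both cases the right side of \eqref{crit} is negative for small $\delta$.

Since $\tr\chib<0$, every sphere $S_{u_T,\ub}$ with $\delta\le\ub\le\ell\delta$ is trapped. This proves both formation statements.

\subsection{Absence of Initial Trapped Surfaces}

On $\Hb$, \eqref{AY3} gives $\tr\chi\ge|u|^{-1}-\mu_0>0$. On $\HH$, assume first that $I\le2|\ui|-2\delta$. Suppose that $\tr\chi$ has a first zero at $\ub_1\le\delta$ on some generator. By \eqref{Ray}, $0<\tr\chi<2/|\ui|$ on $(0,\ub_1)$. Integrating \eqref{Ray} gives the contradiction
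\[
0=\ui^2\tr\chi(\ui,\ub_1,\theta)>2|\ui|-I(\theta)-2\delta\ge0 .
\]
So $\tr\chi>0$ on $\NN\cap\{\ub\le\delta\}$.

Let $\Sigma$ be a closed spacelike surface in this set. If $\Sigma$ meets $\HH\setminus\Hb$, its expansion along $e_4$ at such a point is $\tr\chi>0$. Otherwise $\Sigma\subset\Hb$. At a minimum point of $u|_\Sigma$, the vector $e_4=-2\operatorname{grad}u$ is normal to $\Sigma$, and the expansion along it is $\tr\chi+2\triangle_\Sigma u>0$. So $\Sigma$ is not trapped.

There remains the case $2|\ui|-2\delta<\max I<2|\ui|$. Here there is nothing to prove under \eqref{AY2}, by Remark \ref{RE:compress}. This completes the proof of Theorem \ref{TH:AY}.\qed

\appendix
\section{Transversal Derivatives of the Data}\label{AP:formal}

In \cite{AY} one prescribes $\gamma$ and the fluid on $\NN$, subject to the two Raychaudhuri equations, and $\zeta$ on the corner. We recall the standard passage to Definition \ref{DE:data}; compare \cite{Re} and \cite[Chapter 2]{Ja}.

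Expand along $\HH$ in powers of $x$. Suppose that $\Omega,\gamma,w$ are known modulo $x^{j+1}$; for $j=0$ they are prescribed. The equations $\EE_{4A}=0$, $\EE_{AB}=0$ and $\EE_{34}=0$ are, in this order, linear ordinary differential equations along the generators for the $x^j$ coefficients of $\zeta$, $\chib$ and $\omb$. Their initial values come from $\Hb$. There $\omb=0$, the conformal class of $\gamma$ gives $\hat{\chib}$, and the equations $\EE_{3A}=\EE_{33}=0$ give $\zeta$ and $\tr\chib$ from their corner values.

Now \eqref{first} and the definition of $\omb$ determine $Y$ modulo $x^{j+1}$, and $\Omega,\gamma$ modulo $x^{j+2}$. By Lemma \ref{LE:sym}, the Euler equations can be solved for $\nabla_3w$. They determine $w$ modulo $x^{j+2}$, and the induction continues.

For the resulting series, the contracted Bianchi identity gives homogeneous linear transport equations: for $\EE_{44}$ along $e_3$, and then for $\EE_{3A}$ and $\EE_{33}$ along $e_4$. The initial values vanish, so $\EE=0$ to all orders.

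The same recursion works along $\Hb$. Corner compatibility means that the series along $\HH$ reproduces, at the corner, the Taylor series of the fluid prescribed on $\Hb$. Each step of the recursion has a unique solution, so the two series then agree at the corner. Borel's lemma, applied in $x$ and then in $y$, gives a data set in the sense of Definition \ref{DE:data}.

\section{Examples}\label{AP:examples}

Take $p=e^{-s}H^4$, so that $\varrho=3p$. There are reference flows $w_0$ with $s=0$, $H=\overline H\,\ui/u$, and $V_y$ any positive multiple of $u$. Let $\Psi(y,\theta)$ be symmetric and trace free with respect to $\go$, and let it vanish near $y=0$. Prescribe
\[
w=w_0(\ui),\quad \gamma=r^2\go\exp(\e\Psi)\quad\text{on }\HH,\qquad\qquad \gamma=r^2\go\quad\text{on }\Hb .
\]
At the corner take $r=|\ui|$, $\zeta=0$, and the expansions in \eqref{AY3}. The Raychaudhuri equations determine $r$.

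In the rescaled variables, the recursion of Appendix \ref{AP:formal} is smooth in $\e\ge0$. At $\e=0$ it returns $(G_0,w_0)$. Run it along $\HH$. By Borel's lemma with a parameter, choose spherically symmetric fluid data on $\Hb$ that have the resulting Taylor series at the corner, are smooth in $\e$, and equal $w_0$ at $\e=0$. Then run the recursion along $\Hb$. Every derivative of $X$ and of $w-w_0$ on $\NN$ is $O(\e)$. So \eqref{H1} and \eqref{H2} hold for small $\delta$, with $\Delta=\delta^{1/5}$.

On $\Hb$, the trace of $\EE_{AB}=0$ reads $\p_u(r^2\tr\chi)=-2+r^2(\varrho-p)$, and $r=|u|+O(\delta)$. Hence \eqref{AY3} holds if $\overline H$ is fixed small enough. The total flux is
\[
I(\theta)=\frac{\ui^2}4\int_0^1|\p_y\Psi|^2\,dy+\ui^2\big((\varrho+p)V_y^2\big)(\ui)+O(\e).
\]
The fluid term takes any positive value as $V_y(\ui)$ varies. The shear term can be made any nonnegative constant: use several pulses with disjoint supports in $y$ whose squared angular profiles sum to a constant. If $|\ui|>4|u_T|$, either lower bound in Theorem \ref{TH:AY} can therefore be met together with \eqref{upper}, with a fixed gap.

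Finally, take $\Psi=0$ and $I=2|\ui|-\delta^2$. Then $\tr\chi\ge1/|\ui|$ on $\HH$ for $\ub\le\delta/3$, and \eqref{Ray} gives $\ui^2\tr\chi(\ui,\delta)\le\delta^2-\delta/6<0$. So $S_{\ui,\delta}$ is trapped. In the class of Theorem \ref{TH:Main}, a gap of order $\delta$ in \eqref{upper} is thus necessary.

\end{document}
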